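\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,float,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wc}{W_{\mathrm{const}}}
\newcommand{\Wn}{W_{\mathrm{nc}}}

\title{Short Proofs for Sequential Payment Commitments\\
in Sender-Receiver Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geffner (2026) showed that the order in which a sender and a receiver
commit to payments determines what cheap talk can achieve. If the
receiver commits first, some equilibrium is efficient. If the sender
commits first, the worst equilibrium has the welfare of the best
constant action. We give simpler, self-contained proofs of both
theorems, with their running times, and of his description of all
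receiver-first equilibrium payoffs for binary actions.

Efficiency follows from one pair of transfer schemes, with no case
distinction and no money burning. The sender-first guarantee follows
from comparing the equilibrium action with an independent copy of
itself, under a sender scheme that ignores the state. The payoff region
is obtained without purifying equilibria.
\end{abstract}

\section{Introduction}

Suppose a farmer must choose a crop, and a seed dealer is about to test
his soil. The dealer earns more on some seeds than on others, so her
advice is suspect, and the farmer may fall back on his usual crop. Now
let them make two binding promises before the test. The farmer promises
to hand over anything he earns above what the usual crop would have
paid. The dealer then promises to make up any shortfall. The farmer no
longer has a stake in the choice, and the dealer bears all of its
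consequences. She recommends the crop that is best for the two of them
together, and he has no reason to refuse.

Geffner~\cite{geffner} studies promises of this kind in finite
sender-receiver games. Each player can commit to transfer or burn money
as a function of the state and the action, and the commitments must
themselves be in equilibrium. His main finding is a contrast between
the two sequential orders. When the receiver leads, an efficient
equilibrium always exists. When the sender leads, efficiency may be out
of reach, but every equilibrium meets a sharp welfare guarantee. We
reprove his three theorems on commitment order
\cite[Theorems~1--3]{geffner} in full, without using any result of that
paper.

\paragraph{Efficiency.}
The original proof of the efficiency theorem treats constant and
nonconstant efficient rules separately. For the latter it sets
statewise payoff targets and builds two layers of off-path burns. We
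show that the two promises above already form an equilibrium path in
every game.

\paragraph{Guarantees and payoff regions.}
The difficulty in the sender-first theorem is that the receiver's
transfers can rearrange the sender's preferences. One chain of
inequalities shows that, against a suitable sender scheme, these
transfers cost at least as much as the information they buy. For the
payoff region, we replace the original purification of an arbitrary
equilibrium by a choice of one action from its support in each state.

\subsection{Related Work}

\paragraph{Endogenous payments.}
The model and the three theorems are Geffner's~\cite{geffner}, and his
proofs are the only earlier ones we know. We keep several of his ideas:
babbling as the response to deviations, widely spaced burns combined
with a small overpayment, and the general shape of the schemes that
fill out the payoff region. The study of equilibrium side-payment
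commitments was developed by Jackson and Wilkie~\cite{jw}, who found
that simultaneous offers can destroy efficiency. Geffner, Oesterheld,
and Conitzer~\cite{goc} address this failure by committing in stages.

\paragraph{Residual claims.}
Making an informed party bear the full social effect of a decision is a
classical device. It underlies Groves mechanisms~\cite{groves},
``selling the firm'' to an agent, and Varian's compensation
mechanism~\cite{varian}. In each state, our receiver scheme has the
form of a truthful contribution schedule of Bernheim and
Whinston~\cite{bw}. Our observation is that this device, split into two
nonnegative promises, passes both players' commitment constraints when
the receiver leads.

\paragraph{Cheap talk.}
The communication stage is that of Crawford and Sobel~\cite{cs}.
Krishna and Morgan~\cite{km} add payments by the receiver alone.
Deviations that preserve the distribution of messages, like the one
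used in Lemma~\ref{lem:stairs}, are central to Lin and Liu~\cite{ll}
and Jain~\cite{jain}, and comparison with an independent copy is the
standard symmetrization technique of probability. The principle that
mixing requires both players to be indifferent is used
in~\cite{geffner} and, for efficient outcomes, by Arieli
et al.~\cite{abjs}.

\section{Model}

We work in the model of~\cite{geffner}. A \emph{sender-receiver game}
$\Gamma=(\Theta,A,p,u_S,u_R)$ has $n$ states, a full-support prior $p$,
finitely many actions, and utilities
$u_S,u_R:\Theta\times A\to\mathbb R$. The sender (she) learns
$\theta\sim p$ and sends a costless message from a finite set $M$ with
$|M|\ge\max\{n+1,|A|\}$. The receiver (he) sees only the message and
picks an action. Welfare is $w:=u_S+u_R$. The benchmarks we need are
\[
 S_a:=\E[u_S(\theta,a)],\qquad R_a:=\E[u_R(\theta,a)],\qquad
 W_a:=S_a+R_a,
\]
\[
 b_R:=\max_aR_a,\qquad \Wc:=\max_aW_a,\qquad V:=\Wc-b_R,\qquad
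 W^*:=\E\bigl[\max_aw(\theta,a)\bigr].
\]
They refer to $\Gamma$ unless another game is given as an argument.
We write $x_+:=\max\{x,0\}$.

\subsection{Payment schemes}

A player's \emph{scheme} names two nonnegative amounts at each outcome
$(\theta,a)$, one transferred to the other player and one burned. Both
are subtracted from the payer's utility, and the first is added to the
other player's. We use $\tau$ for sender schemes and $\rho$ for
receiver schemes. The games with the resulting net utilities are
$\Gamma^\tau$, $\Gamma^\rho$, and
$\Gamma^{\tau,\rho}=(\Gamma^\tau)^\rho=(\Gamma^\rho)^\tau$.
At every outcome, a scheme weakly hurts its owner, weakly helps the
other player, and weakly lowers welfare. In particular,
\begin{equation}\label{eq:mono}
 b_R(\Gamma^\rho)\le b_R\le b_R(\Gamma^\tau).
\end{equation}

\subsection{Commitment protocols}

In $\Gamma^{S\to R}$ the sender is the \emph{leader} and the receiver
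the \emph{follower}. In $\Gamma^{R\to S}$ these roles are exchanged.
The leader announces a binding scheme, and the follower, having seen
it, does the same. Only then is the state drawn and
$\Gamma^{\tau,\rho}$ played.

\subsection{Equilibrium}

An equilibrium of a sender-receiver game means a sequential equilibrium
with \emph{favorable tie-breaking}: at each information set, the mover
lexicographically maximizes his or her own expected payoff and then the
other player's. Hence any two choices used at the same information set
give the same conditional payoffs to \emph{both} players. Three facts
hold in every game.
\begin{enumerate}[label=(F\arabic*)]
\item The receiver gets at least $b_R$ in every equilibrium, because he
can ignore the message.
\item There is a \emph{babbling} equilibrium, in which he gets exactly
$b_R$. The sender picks a uniformly random message, and he always plays
one action that lexicographically maximizes $(R_a,S_a)$.
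\item If $f(\theta)$ maximizes both players' utilities in every state,
then some equilibrium induces the action rule $f$. Split $M$ into one
nonempty block per state, let type $\theta$ pick uniformly from her
block, and answer that block with $f(\theta)$.
\end{enumerate}
Every message is used in (F2) and (F3), so Bayes' rule supplies
consistent beliefs.

An equilibrium of $\Gamma^{S\to R}$ or $\Gamma^{R\to S}$ has three
parts: an equilibrium of $\Gamma^{\tau,\rho}$ for every pair of
schemes; a follower scheme for every leader scheme, optimal given these
continuations; and a leader scheme that is optimal given these
responses. Schemes are chosen without randomization, and ties between
them may be broken arbitrarily. Expected net payoffs are denoted by
$(U_S,U_R)$. The infimum and supremum of $U_S+U_R$ over the equilibria
of $\Gamma^{i\to j}$ are $\mathrm{EQ}^-_{i\to j,w}(\Gamma)$ and
$\mathrm{EQ}^+_{i\to j,w}(\Gamma)$.

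\subsection{Computational conventions}

Running times count arithmetic operations on rational inputs. To
compute an equilibrium is to output its on-path schemes and play,
together with rules covering all other commitment histories.

\section{Main Results}

The theorems are numbered as in~\cite{geffner}.
Table~\ref{tab:proofs} lists the steps that our arguments replace. This
section gives the statements and the ideas, and the Appendix contains
the complete proofs.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.13\linewidth}p{0.44\linewidth}p{0.35\linewidth}@{}}
\hline
Result & Steps in~\cite{geffner} & Replaced by\\
\hline
Theorem~\ref{thm:sender}
& Statewise normalization of sender utility; analysis of the zero
response; two incentive bounds; rounding to a nearest action
& One comparison with an independent copy of the action\\
Theorem~\ref{thm:efficient}
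& Constant and nonconstant cases; statewise targets; two layers of
off-path burns
& One pair of transfer schemes\\
Theorem~\ref{thm:region}
& Purification of strategies and beliefs; a separate unilateral
guarantee
& A best supported action in each state; reuse of
Lemma~\ref{lem:stairs}\\
\hline
\end{tabular}
\caption{Comparison of the proofs.}\label{tab:proofs}
\end{table}

\subsection{Sender-First Commitments}

\begin{theorem}\label{thm:sender}
For any sender-receiver game $\Gamma$, all equilibria of
$\Gamma^{S\to R}$ satisfy $U_S\ge\Wc-b_R$ and $U_R\ge b_R$. Some
equilibrium, computable in $O(n|A|)$ operations, meets both bounds with
equality. Hence
\[
 \mathrm{EQ}^-_{S\to R,w}(\Gamma)=\Wc.
\]
\end{theorem}

The sender slightly overpays the receiver for a best constant action
$c$ and burns widely spaced amounts on the other actions. Let $a$ be
the action played and $a'$ an independent copy of it. The sender can
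always induce the law of $a'$, so the receiver must compensate her
whenever $a$ is much costlier for her than average. The total
compensation is at least his gain from playing $a$ instead of the
uninformed $a'$. He therefore does no better than with an uninformed
action, and among those $c$ is uniquely best. See
Appendix~\ref{app:sender}.

\subsection{Receiver-First Commitments}

\begin{theorem}\label{thm:efficient}
For any sender-receiver game $\Gamma$,
\[
 \mathrm{EQ}^+_{R\to S,w}(\Gamma)=W^*,
\]
and an equilibrium with this welfare is computable in $O(n|A|)$
operations. It can be chosen to have payoffs $(W^*-b_R,b_R)$ and to
prescribe no burning after any history.
\end{theorem}

The last sentence is an addition to the original statement. The schemes
are those of the farmer and the dealer, with a prior-optimal action of
the receiver as the usual crop. Since the receiver promises nothing on
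that action, he can get $b_R$ whatever the sender promises. She already
collects all of $W^*-b_R$, so she cannot do better. If he changes his
promise, play reverts to babbling and he is held to at most $b_R$. See
Appendix~\ref{app:efficient}.

For example, take the game with two equally likely states in
\cite[Proposition~5]{geffner}, where the other bilateral protocols fail
to reach efficiency. With $0$ as the usual action, the two promises
change the payoffs $(u_S,u_R)$ as follows:
\[
\begin{array}{c|cc}
 &0&1\\ \hline
 \theta_1&(0,2)&(3,0)\\
 \theta_2&(3,0)&(0,2)
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{c|cc}
 &0&1\\ \hline
 \theta_1&(0,2)&(1,2)\\
 \theta_2&(3,0)&(2,0)
\end{array}
\]
Efficient play yields $(2,1)$. The receiver would like to cancel his
promise, keep hers, and always play $1$. Moving first denies him this
deviation.

Now let $A=\{0,1\}$. Let $\Wn$ be the maximum of
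$\E[w(\theta,f(\theta))]$ over nonconstant rules $f:\Theta\to A$, or
$-\infty$ if $n=1$, and put
\[
 \underline S:=\min_aS_a,\qquad
 \underline S_R:=\min\{S_a:R_a=b_R\}.
\]

\begin{theorem}\label{thm:region}
With binary actions, the set of equilibrium payoffs of
$\Gamma^{R\to S}$ is $\mathcal U_{\mathrm{nc}}\cup\mathcal U_{\mathrm c}$,
where
\begin{align*}
 \mathcal U_{\mathrm{nc}}
 &:=\{(U_S,U_R):U_S\ge\underline S,\ U_R\ge b_R,\ U_S+U_R\le\Wn\},\\
 \mathcal U_{\mathrm c}
 &:=\{(U_S,b_R):\underline S_R\le U_S\le\Wc-b_R\}.
\end{align*}
\end{theorem}

Given an equilibrium, pick in each state an action of highest welfare
among those actually played there. If this rule is nonconstant, welfare
is at most $\Wn$. If it is constant, one action is played with positive
probability in every state, and tie-breaking makes the payoffs equal to
those of that action. At no point must the rule be shown to be an
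equilibrium. See Appendix~\ref{app:region}.

\section{Conclusion}

The shorter proofs also show which instruments the results require.
Receiver-first efficiency needs no burning, and its schemes can be
written down without knowing $u_S$. The sender-first guarantee needs no
state-contingent promise from the sender.

Our efficient equilibrium leaves the receiver indifferent among
actions. The construction of~\cite{geffner} for nonconstant rules gives
both players strict preferences over actions, although the theorem does
not assert this. We have not revisited the algorithms and the hardness
result for unilateral commitments in that paper.

\section*{AI assistance}

The proofs and text of this paper were produced by an AI system,
Anthropic's Claude.

\appendix

\section{Shared Constructions}

The two lemmas in this section are a compact form of the babbling
threats of~\cite{geffner}. For any game $\Gamma$, let
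$\lambda(\Gamma)$ be the sender scheme that transfers $b_R-R_a$
whenever action $a$ is played and burns nothing.

\begin{lemma}\label{lem:level}
For every sender scheme $\tau$, babbling in $\Gamma^\tau$ gives the
sender at most $V$. For $\tau=\lambda(\Gamma)$, it gives the payoffs
$(V,b_R)$.
\end{lemma}

\begin{proof}
Under babbling, welfare is at most $\Wc$ and the receiver gets
$b_R(\Gamma^\tau)\ge b_R$. Under $\lambda(\Gamma)$, each constant
action $a$ yields $(W_a-b_R,b_R)$, so tie-breaking selects one that
maximizes $W_a$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose an equilibrium of $\Gamma^{\tau,\rho}$ has
$U_S\ge V(\Gamma^\rho)$ and $U_R\ge b_R$. Then $\rho$, $\tau$, and this
continuation form the path of an equilibrium of $\Gamma^{R\to S}$.
\end{lemma}

\begin{proof}
Prescribe babbling after all other pairs of schemes. Let the sender
answer $\rho$ with $\tau$, and each $\rho'\ne\rho$ with
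$\lambda(\Gamma^{\rho'})$. Lemma~\ref{lem:level}, applied to
$\Gamma^\rho$ and to $\Gamma^{\rho'}$, shows that all these answers are
optimal. A deviation to $\rho'$ gives the receiver
$b_R(\Gamma^{\rho'})\le b_R\le U_R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sender}}\label{app:sender}

\begin{lemma}\label{lem:stairs}
For every game $\Gamma$ and $\varepsilon>0$, there is a sender scheme
$\tau$, independent of the state, such that for every $\rho$ and every
equilibrium of $\Gamma^{\tau,\rho}$,
\[
 U_R\ge b_R(\Gamma^\tau)\quad\Longrightarrow\quad U_S\ge V-\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $c$ with $W_c=\Wc$, put $s:=b_R-R_c+\varepsilon$, and let $D>0$
bound all differences $|u_i(\theta,a)-u_i(\theta,b)|$ for both players.
Give the actions the distinct prices $K_a=s,\,s+8D,\,s+16D,\ldots$,
starting with $K_c=s$. Under $\tau$, the sender transfers $K_c$ if $c$
is played and burns $K_a$ if $a\ne c$ is played. Thus
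$b_R(\Gamma^\tau)=b_R+\varepsilon$.

Fix $\rho$ and an equilibrium. Let $(\theta,m,a)$ be the random state,
message, and action, and let $q\ge0$ be the receiver's realized
transfer. Let $a'$ have the law of $a$ and be independent of
$(\theta,m,a)$. Put $\bar K:=\E[K_a]$ and $\delta:=\Pr(a\ne a')$.
Given $m$, the action $a$ is independent of $(\theta,a')$, and we have
\begin{align*}
 \E[u_S(\theta,a)-K_a+q\mid m,a]
 &=\E[u_S(\theta,a)-K_a+q\mid m]\\
 &\ge\E[u_S(\theta,a')-K_{a'}\mid m]
 =\E[u_S(\theta,a')\mid m,a]-\bar K.
\end{align*}
The first equality is favorable tie-breaking: all actions used after
$m$ give the sender the same conditional payoff. The inequality holds
because each type sending $m$ could instead draw a message from the
unconditional message distribution. This induces the law of $a'$, and
any transfer she then receives is nonnegative.

It follows that $\E[q+D\mathbf 1_{\{a\ne a'\}}\mid m,a]$ is at least
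$K_a-\bar K$. It is also nonnegative, so averaging gives
\[
 \E[q]+D\delta\ \ge\ \E[(K_a-\bar K)_+]
 \ =\ \tfrac12\E|K_a-\bar K|
 \ \ge\ \tfrac14\E|K_a-K_{a'}|\ \ge\ 2D\delta.
\]
Hence $\E[q]\ge D\delta\ge\E[u_R(\theta,a)-u_R(\theta,a')]$, and
\[
 U_R\le\E[u_R(\theta,a)-q]+s\Pr(a=c)
 \le\E\bigl[R_{a'}+s\mathbf 1_{\{a'=c\}}\bigr]
 \le b_R+\varepsilon\Pr(a=c).
\]
If $U_R\ge b_R+\varepsilon$, then $a=c$ almost surely, and
$U_S\ge S_c-s=V-\varepsilon$.
\end{proof}

\paragraph{Lower bounds.}
Fix an equilibrium of $\Gamma^{S\to R}$. After any $\tau$ the receiver
could promise nothing, so by (F1) his response earns at least
$b_R(\Gamma^\tau)\ge b_R$. This proves his bound. It also shows that
the sender earns at least $V-\varepsilon$ by choosing the scheme of
Lemma~\ref{lem:stairs}. As $\varepsilon$ is arbitrary, $U_S\ge V$.

\paragraph{Attainment.}
Prescribe babbling after every pair of schemes. Promising nothing is
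then always optimal for the receiver, by \eqref{eq:mono} applied to
$\Gamma^\tau$. By Lemma~\ref{lem:level}, $\lambda(\Gamma)$ is optimal
for the sender and yields $(V,b_R)$. This scheme and the action played
are read off from the numbers $R_a$ and $W_a$, which take $O(n|A|)$
operations to compute and have polynomial length. \qed

\section{Proof of Theorem~\ref{thm:efficient}}\label{app:efficient}

Payments never raise welfare, so $W^*$ is an upper bound. Choose $j$
with $R_j=b_R$ and put
\[
 g(\theta,a):=u_R(\theta,a)-u_R(\theta,j).
\]
Let the receiver's scheme $\rho$ transfer $g_+$ and the sender's scheme
$\tau$ transfer $(-g)_+$, with no burning. The net utilities of the
sender and the receiver at $(\theta,a)$ are
\[
 w(\theta,a)-u_R(\theta,j)\qquad\text{and}\qquad u_R(\theta,j).
\]
Any $f(\theta)\in\arg\max_aw(\theta,a)$ maximizes both, so (F3) gives
an equilibrium of $\Gamma^{\tau,\rho}$ with payoffs $(W^*-b_R,b_R)$.
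Since $\rho$ pays nothing on $j$, we have $b_R(\Gamma^\rho)\ge b_R$ and
therefore $V(\Gamma^\rho)\le W^*-b_R$. Lemma~\ref{lem:complete} now
supplies the equilibrium, and the responses it adds use only transfers.

Computing $j$, $g$, and $f$ takes $O(n|A|)$ operations on numbers of
polynomial length. All other histories are covered by the fixed rules
of Lemma~\ref{lem:complete}. \qed

\section{Proof of Theorem~\ref{thm:region}}\label{app:region}

\paragraph{Necessary conditions.}
Fix an equilibrium with on-path schemes $\rho$ and $\tau$. The receiver
could promise nothing, so $U_R\ge b_R$ by (F1) and \eqref{eq:mono}.
The sender could answer $\rho$ with the scheme that
Lemma~\ref{lem:stairs} provides for the game $\Gamma^\rho$. No further
receiver scheme follows, so the hypothesis of that lemma holds by (F1).
Letting $\varepsilon\to0$ and choosing $j$ to maximize
$R_j(\Gamma^\rho)$, we get
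\begin{equation}\label{eq:floor}
 U_S\ge V(\Gamma^\rho)=\Wc(\Gamma^\rho)-R_j(\Gamma^\rho)
 \ge S_j(\Gamma^\rho)\ge S_j\ge\underline S.
\end{equation}

Let $f(\theta)$ maximize $w(\theta,\cdot)$ among the actions played
with positive probability in state $\theta$. Then
$U_S+U_R\le\E[w(\theta,f(\theta))]$. If $f$ is nonconstant, the payoffs
lie in $\mathcal U_{\mathrm{nc}}$.

Suppose instead that $f\equiv c$. We claim that replacing the response
to any on-path message $m$ by $c$ changes neither player's expected net
payoff. If $c$ is used after $m$, this is the receiver's tie-breaking.
Otherwise $m$ induces $1-c$ with certainty, and each type $\theta$
sending $m$ also sends a message after which $c$ has positive
probability. By the sender's tie-breaking, the two messages give the
same pair of net payoffs in state $\theta$, and hence so do the two
actions. This proves the claim.

Thus $U_S+U_R=W_c(\Gamma^{\tau,\rho})\le\Wc(\Gamma^\rho)\le\Wc$.
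Together with the first inequality of \eqref{eq:floor}, this gives
\[
 b_R\le U_R\le R_j(\Gamma^\rho)\le R_j\le b_R.
\]
So $U_R=R_j=b_R$ and $\underline S_R\le S_j\le U_S\le\Wc-b_R$. The
payoffs lie in $\mathcal U_{\mathrm c}$.

\paragraph{Implementing the nonconstant region.}
Let $(U_S,U_R)\in\mathcal U_{\mathrm{nc}}$. Take a nonconstant $f$
attaining $\Wn$, an action $a$ with $S_a=\underline S$, and states with
$f(\theta_0)=1-a$ and $f(\theta_1)=a$. Build $\tau$ and $\rho$ in three
steps.
\begin{enumerate}
\item At $(\theta_0,1-a)$, a transfer in the appropriate direction
brings the sender's expected payoff under $f$ to $U_S$. The receiver
also burns $(\Wn-U_S-U_R)/p(\theta_0)$ there, which brings his to
$U_R$.
\item At every $(\theta,1-f(\theta))$, each player burns enough to
prefer $f(\theta)$.
\item The receiver raises his burn at the unplayed outcome
$(\theta_1,1-a)$ until $x=a$ maximizes both $R_x(\Gamma^\rho)$ and
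$W_x(\Gamma^\rho)$.
\end{enumerate}
By (F3), $\Gamma^{\tau,\rho}$ has an equilibrium with payoffs
$(U_S,U_R)$. Nothing is transferred on action $a$, so
$V(\Gamma^\rho)=S_a(\Gamma^\rho)=\underline S\le U_S$, and
Lemma~\ref{lem:complete} applies.

\paragraph{Implementing the constant region.}
Choose $j$ with $R_j=b_R$ and $S_j=\underline S_R$, and let $\rho$ burn
$L\ge0$ whenever $1-j$ is played. Then $b_R(\Gamma^\rho)=b_R$, and
\[
 V(\Gamma^\rho)=\max\{W_j,\,W_{1-j}-L\}-b_R
\]
takes every value in $[\underline S_R,\Wc-b_R]$ as $L$ varies.
Lemmas~\ref{lem:level} and~\ref{lem:complete}, with
$\tau=\lambda(\Gamma^\rho)$, implement $(V(\Gamma^\rho),b_R)$. \qed

\end{document}
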